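\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\osc}{osc}

\title{Stochastic differential equations driven by arbitrary fractional L\'evy processes: sharp conditions for pathwise solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fink and Kl\"uppelberg solved a class of stochastic differential equations (SDEs) driven by a fractional L\'evy process (FLP) by monotone transformations $f$ of a fractional L\'evy--Ornstein--Uhlenbeck process (FLOUP). They assumed that the FLP has bounded $p$-variation for some $p<2$ and that $f'$ is locally Lipschitz. We determine how far these assumptions can be removed. First, we characterize bounded and vanishing $p$-variation of an FLP by its L\'evy measure, including at the critical exponent. Second, we show that uniqueness of Riemann--Stieltjes solutions needs neither assumption. For existence we give a necessary and sufficient condition on the L\'evy measure, for every H\"older class of $f'$ and every $q$-variation class of the volatility. When the condition fails, there is an equation with volatility between $1$ and $3$ which has no solution on any time interval. Third, if the integral is defined by left-point sums, then both assumptions can be dropped for every FLP. For the stationary solution these sums converge almost surely along the dyadic partitions. Examples include power volatilities with any exponent in $(0,1)$.
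\end{abstract}

\section{Introduction}\label{s1}

We study the SDE
\begin{equation}\label{sde}
\mathrm{d}X_t=\mu(X_t)\dd t+\sigma(X_t)\dd L^d_t,\qquad t\in\R,
\end{equation}
on an open interval $I$. Here $L^d$ is an FLP with parameter $d\in(0,\frac12)$, whose driving process has L\'evy measure $\nu$. The coefficients form a \emph{proper triple} $(I,\mu,\sigma)$. This provides an increasing $C^1$ map $f$, with $f'=\sigma\circ f$, which formally transforms the Langevin equation
\begin{equation}\label{lang}
\mathrm{d}l_t=-\lambda l_t\dd t+\mathrm{d}L^d_t
\end{equation}
into \eqref{sde}. The stationary solution of \eqref{lang} is the FLOUP $\cL$.

Fink and Kl\"uppelberg \cite{FK}, Theorems 4.4 and 4.5 and Corollary 4.6, adapted the work of Buchmann and Kl\"uppelberg \cite{BK} on fractional Brownian motion (FBM). They proved that $f$ maps solutions of \eqref{lang} to Riemann--Stieltjes solutions of \eqref{sde}, and that there are no others if $\sigma$ has no zeros. They needed two further hypotheses: $L^d$ has bounded $p$-variation for some $p<2$, and $f'$ is locally Lipschitz.

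One would like this theorem for every FLP and every proper triple. For the Riemann--Stieltjes integral we show that its uniqueness part holds in this generality (Theorem~\ref{uniq}), whereas its existence part does not. Existence holds for all triples with locally $\gamma$-H\"older $f'$ if and only if
\begin{equation}\label{intro}
\begin{cases}
\displaystyle\int_{|x|\le1}|x|^{(1+\gamma)/(1-d(1+\gamma))}\,\nu(\mathrm{d}x)<\infty,&\text{when }0\le\gamma<\frac{1-2d}{1+2d},\\[10pt]
\displaystyle\sum_{n\ge0}\exp\Bigl(-c\Big/\!\int_{|x|\le2^{-n}}x^2\,\nu(\mathrm{d}x)\Bigr)<\infty\ \text{ for all }c>0,&\text{when }\gamma=\frac{1-2d}{1+2d},
\end{cases}
\end{equation}
and no condition is needed for larger $\gamma$. The same criterion governs the stationary solution in the larger class of triples for which $\sigma$ has locally bounded $1/\gamma$-variation (Theorem~\ref{exist}). The obstruction comes from the arbitrary partitions and intermediate points allowed in a Riemann--Stieltjes sum. With left-point sums along deterministic partitions, $f(\cL)$ solves \eqref{sde} for every FLP and every proper triple, and along the dyadic partitions it does so almost surely (Theorem~\ref{forward}).

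Criterion \eqref{intro} comes from a complete description of the $p$-variation of $L^d$ (Theorem~\ref{pvar}). The case $p=1$ is due to Basse and Pedersen \cite{BP} and Bender, Lindner and Schicks \cite{BLS}. Bounded $p$-variation for $p>2/(1+2d)$ already follows from the second moments and the embedding theorem of Friz and Victoir \cite{FV}. We settle the remaining range $1<p\le2/(1+2d)$. Our conditions correspond to those found by Bertoin, Doney and Maller \cite{BDM} for the small-time growth of the driving process.

Stieltjes integrals and equations with irregular coefficients have been studied by Yaskov \cite{Y15}, Le\'on, Nualart and Tindel \cite{LNT}, Chen, Leskel\"a and Viitasaari \cite{CLV} and Hinz, T\"olle and Viitasaari \cite{HTV,HTV2}. The results on equations and changes of variables in \cite{LNT,CLV,HTV} concern H\"older paths of order greater than $\frac12$, while an FLP has H\"older order at most $d$. Paths of Sobolev regularity are treated in \cite{HTV2}, for coefficients of bounded variation. From \cite{CLV,HTV} we take the idea of controlling an irregular composition by density bounds and maximal functions.

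For FBM, left-point sums with irregular integrands have been treated by sewing methods; see Yaskov \cite{Y18} and, closest to our Theorem~\ref{prob}, Matsuda and Perkowski \cite{MP}, who build on L\^e \cite{Le}. Their Gaussian estimates are not available here, because $\nu$ may be finite or arbitrarily lacunary. Lemma~\ref{key} is a substitute which is uniform over all L\'evy measures with a given second moment.

The paper proceeds as follows. Section~\ref{s2} determines the $p$-variation of FLPs. Section~\ref{s3} proves chain rules for the FLOUP. Section~\ref{s4} contains the existence and uniqueness theorems, and Section~\ref{s5} gives examples. The Appendix collects three deterministic lemmas.

We use the following notation. For $J=[s,t]$ and a function $w$, let $|J|=t-s$, $\Delta_Jw=w_t-w_s$ and $\osc(w,J)=\sup_Jw-\inf_Jw$. A partition $\pi$ is regarded as a finite family of closed intervals, and $|\pi|$ is its mesh. The norm of $L^2(\Omega)$ is $\|\cdot\|_2$, the supremum norm is $\|\cdot\|_\infty$, and $\mathcal N$ is a standard normal variable. We put $\kappa(s)=s^{d-1}/\Gamma(d)$ for $s>0$ and $\kappa(s)=0$ otherwise. Positive constants $c,C$ may change from line to line.

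\section{Fractional L\'evy processes and their $p$-variation}\label{s2}

We follow the definition of Marquardt \cite{M}; see also \cite{BLS}, Section 1.

\begin{definition}
Let $(L_t)_{t\in\R}$ be a centered, square integrable L\'evy process without Brownian part and with L\'evy measure $\nu\neq0$. For $d\in(0,\frac12)$ the associated \emph{FLP} is
\begin{equation}\label{flp}
L^d_t=\frac1{\Gamma(d+1)}\int_\R[(t-s)_+^d-(-s)_+^d]\,L(\mathrm{d}s)=\int_\R[\kappa(t-s)-\kappa(-s)]L_s\dd s .
\end{equation}
We use the continuous modification given by the last integral.
\end{definition}

Set $m_2=\int x^2\,\nu(\mathrm{d}x)$ and $\Psi(y)=\int(\e^{\ii yx}-1-\ii yx)\,\nu(\mathrm{d}x)$. For $\theta\in L^2(\R)$,
\begin{equation}\label{cf}
\Bigl\|\int\theta\dd L\Bigr\|_2^2=m_2\int\theta(s)^2\dd s,\qquad
E\exp\Bigl(\ii\int\theta\dd L\Bigr)=\exp\int\Psi(\theta(s))\dd s .
\end{equation}
In particular, $\|\Delta_JL^d\|_2=C|J|^{d+1/2}$.

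A continuous function $w$ has bounded $p$-variation on a compact interval if and only if $\limsup_{|\pi|\to0}\sum_{J\in\pi}|\Delta_Jw|^p<\infty$. We say that it has \emph{vanishing $p$-variation} if this upper limit is zero.

\begin{definition}\label{cond}
For $p\in[1,2]$ define $\beta>p$ by $1/p=d+1/\beta$. Let $p_*=2/(1+2d)$, which corresponds to $\beta=2$. Put
\[
V(r)=\int_{|x|\le r}x^2\,\nu(\mathrm{d}x),\qquad \Sigma(c)=\sum_{n\ge0}\exp\bigl(-c/V(2^{-n})\bigr),
\]
where $\exp(-c/0)=0$. Conditions $(\mathrm B_p)$ and $(\mathrm C_p)$ are defined as follows.
\begin{enumerate}
\item[(i)] If $p<p_*$, both mean that $\int_{|x|\le1}|x|^\beta\,\nu(\mathrm{d}x)<\infty$.
\item[(ii)] If $p=p_*$, then $(\mathrm B_p)$ means that $\Sigma(c)<\infty$ for some $c>0$, and $(\mathrm C_p)$ means that $\Sigma(c)<\infty$ for all $c>0$.
\item[(iii)] If $p>p_*$, both always hold.
\end{enumerate}
\end{definition}

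We first study the growth of $L^d$ near a fixed time. At $p=p_*$ we use a form of Lindeberg's estimate. Let $Z$ be centered and infinitely divisible, with variance $v$, no Gaussian part and a L\'evy measure $\rho$ of bounded support. If $\phi\in C^2(\R)$ and $\phi''$ has Lipschitz constant $K$, then
\begin{equation}\label{lind}
|E\phi(Z)-E\phi(\sqrt v\,\mathcal N)|\le\frac K6\int|x|^3\,\rho(\mathrm{d}x).
\end{equation}
To see this, embed $Z=Z_1$ in a L\'evy process and take an independent Brownian motion $B$. By Taylor's formula, the derivative of $r\mapsto E\phi(Z_r+B_{(1-r)v})$ is bounded by the right-hand side.

Define
\[
N_\eta(t)=\sup_{0<|s|\le\eta}\frac{|L_{t+s}-L_t|}{|s|^{1/\beta}},\qquad
M_\delta(t)=\sup_{0<|h|\le\delta}\frac{|L^d_{t+h}-L^d_t|}{|h|^{1/p}} .
\]
The laws of these variables do not depend on $t$.

\begin{lemma}\label{upper}
Let $p\in(1,2]$. Under $(\mathrm B_p)$ we have $EN_1(0)^p<\infty$ and $M_{1/2}(t)\le CN_1(t)+\Xi(t)$, where the process $\Xi$ is a.s.\ bounded on compacts. Under $(\mathrm C_p)$, almost surely, $M_\delta(t)\to0$ as $\delta\downarrow0$ for Lebesgue-a.e.\ $t$.
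\end{lemma}

\begin{proof}
Let $t_n=2^{-\beta n}$ and $S_n=2^n\sup_{0\le s\le t_n}|L_s|$. Then
\[
\sup_{0<s\le t_j}|L_s|/s^{1/\beta}\le2\sup_{n\ge j}S_n .
\]
Split $L$ into the compensated sums of its jumps of modulus at most $2^{-n}$ and of its larger jumps. This gives $S_n\le S_n'+S_n''$, where $S_n'$ and $S_n''$ are defined like $S_n$ from these two martingales. Since $p\le2$, the Burkholder--Davis--Gundy inequality gives
\[
\sum_nE(S_n'')^p\le C\sum_n2^{-(\beta-p)n}\int_{|x|>2^{-n}}|x|^p\,\nu(\mathrm{d}x)\le C\int\min(|x|^\beta,|x|^p)\,\nu(\mathrm{d}x)<\infty .
\]
If $\beta\ne2$, Doob's inequality gives $\sum_nE(S_n')^2\le4\sum_n2^{(2-\beta)n}V(2^{-n})$. This is finite for $\beta>2$, and it is at most $C\int_{|x|\le1}|x|^\beta\,\nu(\mathrm{d}x)$ for $\beta<2$.

If $\beta=2$, put
\begin{equation}\label{un}
u_n=2^n\int_{|x|\le2^{-n}}|x|^3\,\nu(\mathrm{d}x),\qquad\text{so that}\qquad\sum_nu_n\le2V(1).
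\end{equation}
For $a>0$ apply Doob's inequality and then \eqref{lind} with $\phi(x)=(|x|-a)_+^3$. We obtain
\[
E(S_n'-a)_+^3\le CE\bigl(V(2^{-n})^{1/2}|\mathcal N|-a\bigr)_+^3+Cu_n\le C\exp\Bigl(-\frac{a^2}{2V(2^{-n})}\Bigr)+Cu_n .
\]
Thus $\Sigma(a^2/2)<\infty$ implies $\sup_nS_n'\in L^3(\Omega)$ and $\limsup_nS_n'\le a$ a.s.

Negative times are treated by time reversal. In all cases, $(\mathrm B_p)$ implies $EN_1(0)^p<\infty$, and $(\mathrm C_p)$ implies $N_\eta(0)\to0$ a.s.\ as $\eta\downarrow0$.

Since $\int[\kappa(h-s)-\kappa(-s)]\dd s=0$, formula \eqref{flp} yields
\[
L^d_{t+h}-L^d_t=\int_\R[\kappa(h-s)-\kappa(-s)](L_{t+s}-L_t)\dd s .
\]
By scaling, $\int|\kappa(h-s)-\kappa(-s)|\,|s|^{1/\beta}\dd s\le C|h|^{1/p}$; the integral converges because $d+1/\beta<1$. For $|h|\le\eta/2$ the kernel vanishes when $s>\eta$, and its modulus is at most $C|h||s|^{d-2}$ when $s<-\eta$. Hence, for $\delta\le\eta/2$,
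\[
M_\delta(t)\le CN_\eta(t)+C\delta^{1-1/p}\int_{-\infty}^{-\eta}|s|^{d-2}|L_{t+s}-L_t|\dd s .
\]
The last integral is a.s.\ locally bounded in $t$, because $\int_{-\infty}^{-1}|s|^{d-2}E|L_s|\dd s<\infty$. Taking $\eta=1$ proves the first assertion. For the second, let $\delta\downarrow0$, then let $\eta\downarrow0$, and use Fubini's theorem.
\end{proof}

\begin{lemma}\label{lower}
Let $p\in[1,2]$ and $\Lambda=\limsup_{h\downarrow0}|L^d_h|/h^{1/p}$. If $(\mathrm B_p)$ fails, then $\Lambda=\infty$ a.s. If $(\mathrm C_p)$ fails, then $\Lambda\ge K$ a.s.\ for some constant $K>0$.
\end{lemma}

\begin{proof}
Again let $t_n=2^{-\beta n}$. Then $t_n^{-1/p}L^d_{t_n}$ is the sum of
\[
\xi_n=\frac{t_n^{-1/p}}{\Gamma(d+1)}\int_{t_{n+1}}^{t_n}(t_n-s)^d\,L(\mathrm{d}s)
\]
and a function of the increments of $L$ before $t_{n+1}$. Let $Z_n$ be the difference of two independent copies of $\xi_n$. We have $\sup_yP(|y+\xi_n|\le K)^2\le P(|Z_n|\le2K)$. Successive conditioning therefore gives
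\[
P\bigl(|L^d_{t_n}|\le Kt_n^{1/p}\text{ for }n_1\le n\le n_2\bigr)\le\prod_{n=n_1}^{n_2}P(|Z_n|\le2K)^{1/2}.
\]
Consequently,
\begin{equation}\label{bc}
\sum_nP(|Z_n|>r)=\infty\quad\Longrightarrow\quad\Lambda\ge r/2\quad\text{a.s.}
\end{equation}
Let $\tilde\nu(A)=\nu(A)+\nu(-A)$. The L\'evy measure $\rho_n$ of $Z_n$ is the image of $t_n\dd u\,\tilde\nu(\mathrm{d}x)$ on $(0,1-2^{-\beta})\times\R$ under the map $(u,x)\mapsto2^nxu^d/\Gamma(d+1)$.

Suppose that $\beta<2$ and that $(\mathrm B_p)$ fails. Changing the sign of one jump of modulus greater than $r$ shows that $P(|Z_n|>r)\ge\frac12(1-\e^{-\rho_n(|x|>r)})$. Restricting to $u\in[\frac14,\frac12]$, we get
\[
\sum_n\rho_n(|x|>r)\ge c\sum_n2^{-\beta n}\nu(|x|>Cr2^{-n})=\infty .
\]
So \eqref{bc} applies for every $r$.

Now let $\beta=2$. Deleting the points with $|x|>2^{-n}$ changes $Z_n$ with probability at most $2\cdot4^{-n}\nu(|x|>2^{-n})$, which is summable. The truncated variable has variance $c_dV(2^{-n})$, where $c_d>0$ depends only on $d$. The third absolute moment of its L\'evy measure is at most $Cu_n$. Apply \eqref{lind} with a smooth $\phi$ such that $1_{\{|x|>2r\}}\le\phi\le1_{\{|x|>r\}}$, and use $P(|\mathcal N|>y)\ge c\e^{-y^2}$. In view of \eqref{un},
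\[
P(|Z_n|>r)\ge c\exp\Bigl(-\frac{4r^2}{c_dV(2^{-n})}\Bigr)-\varepsilon_n,\qquad\sum_n\varepsilon_n<\infty .
\]
Thus \eqref{bc} applies whenever $\Sigma(4r^2/c_d)=\infty$. This is so for all $r$ if $(\mathrm B_p)$ fails, and for some $r>0$ if $(\mathrm C_p)$ fails.
\end{proof}

We pass from local growth to variation by a covering argument, as Taylor \cite{T} did for Brownian motion.

\begin{theorem}\label{pvar}
Let $L^d$ be an FLP and $p\in[1,2]$.
\begin{enumerate}
\item[(i)] If $(\mathrm B_p)$ holds, then a.s.\ $L^d$ has bounded $p$-variation on every compact interval. Otherwise, a.s.\ it has bounded $p$-variation on no non-degenerate interval.
\item[(ii)] Let $p>1$. If $(\mathrm C_p)$ holds, then a.s.\ $L^d$ has vanishing $p$-variation on every compact interval. Otherwise, a.s.\ it has vanishing $p$-variation on no non-degenerate interval.
\end{enumerate}
\end{theorem}

\begin{proof}
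That $(\mathrm B_1)$ implies bounded variation is contained in \cite{BLS}, Theorem 2.1. Let $p>1$. We have
\begin{equation}\label{oscM}
\osc(L^d,J)\le2M_\delta(t)|J|^{1/p}\qquad\text{whenever }t\in J,\ |J|\le\delta .
\end{equation}
Hence $\sum_{J\in\pi}\osc(L^d,J)^p\le2^p\int_a^bM_\delta(t)^p\dd t$ for every partition of $[a,b]$ with $|\pi|\le\delta\le\frac12$. By Lemma~\ref{upper}, the integral is a.s.\ finite under $(\mathrm B_p)$. Under $(\mathrm C_p)$ it tends to zero with $\delta$, by dominated convergence.

Conversely, suppose that $\Lambda>K>0$ a.s. By stationarity of the increments and Fubini's theorem, almost surely $\limsup_{h\downarrow0}|L^d_{t+h}-L^d_t|/h^{1/p}>K$ for a.e.\ $t$. Fix such a path, $a<b$ and $\delta>0$. Vitali's covering theorem gives finitely many disjoint intervals $J\subset[a,b]$, of total length at least $(b-a)/2$, with $|J|\le\delta$ and $|\Delta_JL^d|^p\ge K^p|J|$. Complete them to a partition of mesh at most $\delta$. Its $p$-variation sum is at least $K^p(b-a)/2$. Lemma~\ref{lower} now gives both negative assertions.
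\end{proof}

\section{Chain rules for fractional L\'evy--Ornstein--Uhlenbeck processes}\label{s3}

Fix $\lambda>0$. By \cite{FK}, Lemma 3.2 and Theorem 3.7, which hold for every FLP, the FLOUP
\[
\cL_t=\int_{-\infty}^t\e^{-\lambda(t-u)}\dd L^d_u=\lambda\int_0^\infty\e^{-\lambda r}(L^d_t-L^d_{t-r})\dd r
\]
is a continuous stationary solution of \eqref{lang}. Every continuous solution on an interval containing $\tau$ is of the form
\begin{equation}\label{ltz}
l^{\tau,z}_t=\cL_t+\e^{-\lambda(t-\tau)}(z-\cL_\tau),\qquad z\in\R .
\end{equation}
Inserting \eqref{flp} and interchanging the integrals in $L^2(\Omega)$ gives
\begin{equation}\label{ma}
\cL_t=\int_\R k(t-s)\,L(\mathrm{d}s),\qquad k(s)=\int_{-\infty}^s\e^{-\lambda(s-u)}\kappa(u)\dd u .
\end{equation}

\begin{lemma}\label{kernel}
The kernel $k$ is bounded and square integrable, and $k^{(j)}(s)\sim\kappa^{(j)}(s)/\lambda$ as $s\to\infty$ for $j=0,1,2$. Moreover, there are $T_0\in(0,1]$ and $c>0$ with the following property. If $0<T\le T_0$ and $U$ is uniform on $[0,T]$, then $k$ increases on $[0,T]$, and $k(U)$ has a log-concave density and standard deviation at least $ck(T)$.
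\end{lemma}

\begin{proof}
On $(0,\infty)$ we have $(\e^{\lambda s}k^{(j)})'=\e^{\lambda s}\kappa^{(j)}$, and l'H\^opital's rule gives the asymptotics. Next,
\[
k(s)=\frac{s^d}{\Gamma(d)}\int_0^1\e^{-\lambda s(1-u)}u^{d-1}\dd u,\qquad s>0,
\]
is $s^d$ times a positive function which is smooth up to $0$. So $k$ is bounded and square integrable. Near $0$ we have $1/k'(s)=s^{1-d}q(s)$ with $q$ smooth and $q(0)>0$. Thus $k'>0$ and $(1/k')''<0$ near $0$. The logarithmic derivative of the density of $k(U)$ at the point $k(s)$ is $(1/k')'(s)$, which is decreasing. Finally, $k(Tu)/k(T)\to u^d$ uniformly in $u\in[0,1]$ as $T\downarrow0$. This gives the bound on the standard deviation.
\end{proof}

Let $g$ be continuous with primitive $G$, and let $l$ solve \eqref{lang}. The subject of this section is the chain rule
\begin{equation}\label{chain}
G(l_t)-G(l_s)=-\lambda\int_s^tl_ug(l_u)\dd u+\int_s^tg(l_u)\dd L^d_u,\qquad s\le t .
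\end{equation}

\subsection{Riemann--Stieltjes integrals}

The function $l-L^d$ is continuously differentiable. By Lemma~\ref{A1}, the Riemann--Stieltjes integral $\int_a^bg(l_u)\dd L^d_u$ therefore exists if and only if
\begin{equation}\label{crit}
\sum_{J\in\pi}\osc(g\circ l,J)\,|\Delta_Jl|\to0\qquad\text{as }|\pi|\to0,
\end{equation}
where $\pi$ runs through all partitions of $[a,b]$. In that case \eqref{chain} holds on $[a,b]$.

\begin{theorem}\label{RS}
Let $\gamma\in(0,1]$ and assume $(\mathrm C_{1+\gamma})$.
\begin{enumerate}
\item[(i)] Almost surely, \eqref{chain} holds in the Riemann--Stieltjes sense for all locally $\gamma$-H\"older $g$ and all solutions $l$ of \eqref{lang}.
\item[(ii)] Let $g$ be continuous and of locally bounded $1/\gamma$-variation. Let $l=\cL$, or let $l=l^{\tau,z}$ for fixed $\tau,z\in\R$. Then, almost surely, \eqref{chain} holds in the Riemann--Stieltjes sense.
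\end{enumerate}
\end{theorem}

\begin{proof}
If $\gamma=1$, we may replace it by a number in $(p_*-1,1)$. So let $\gamma<1$ and $p=1+\gamma$, and fix $[a,b]$. Inequality \eqref{oscM} holds for $l$ and $J\subset[a,b]$ if $M_\delta$ is replaced by
\[
\tilde M_\delta(t)=M_\delta(t)+\lambda\delta^{1-1/p}\sup_{[a,b]}|l| .
\]
In case (i), the sum in \eqref{crit} is thus at most a multiple of $\int_a^b\tilde M_{|\pi|}(t)^p\dd t$. This tends to zero by Lemma~\ref{upper}.

In case (ii), by localization, we may assume that $g$ is constant on both sides of a compact interval. Let $m$ be the finite Lebesgue--Stieltjes measure of the function which assigns to $y$ the $1/\gamma$-variation of $g$ on $(-\infty,y]$. Then $\osc(g,Q)\le m(Q)^\gamma$ for all compact intervals $Q$. The maximal function $m^*(y)=\sup_{r>0}m([y-r,y+r])/r$ satisfies the Hardy--Littlewood inequality
\begin{equation}\label{HL}
\mathrm{Leb}\{m^*>u\}\le C/u,\qquad u>0.
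\end{equation}
For every $t\in J$ we have $\osc(g\circ l,J)\le m^*(l_t)^\gamma\osc(l,J)^\gamma$. Hence
\[
\sum_{J\in\pi}\osc(g\circ l,J)\,|\Delta_Jl|\le2^p\int_a^bm^*(l_t)^\gamma\,\tilde M_{|\pi|}(t)^p\dd t .
\]
By Lemma~\ref{upper} and dominated convergence, it suffices to show that
\begin{equation}\label{dom}
\int_a^bm^*(l_t)^\gamma\bigl(1+N_1(t)^p\bigr)\dd t<\infty\qquad\text{a.s.}
\end{equation}

For this we use one jump in the remote past. We may assume $\tau\in[a,b]$; if $l=\cL$, choose such a $\tau$ arbitrarily. Up to a deterministic term, $l_t=\int\theta_t\dd L$, where
\[
\theta_t(s)=k(t-s)\qquad\text{or}\qquad\theta_t(s)=\int_\tau^t\e^{-\lambda(t-u)}\kappa(u-s)\dd u .
\]
For all large integers $j$, the interval $Q_j=[-j-1,-j)$ lies to the left of $a-1$, and there is $c_j>0$ such that
\[
|\theta_t'(s)|\ge c_j|t-\tau|,\qquad s\in Q_j,\ t\in[a,b].
\]
This follows from Lemma~\ref{kernel} in the first case and from $\kappa'<0$ in the second.

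Choose $x_0>0$ with $\nu(|x|\ge x_0)>0$. Let $E_j$ be the event that $L$ has exactly one jump of modulus at least $x_0$ in $Q_j$. These events are independent and have the same positive probability, so a.s.\ one of them occurs. Given $E_j$, the time of that jump is uniform on $Q_j$. It is independent of the $\sigma$-field $\mathcal G$ generated by the size of the jump and by all other jumps. Given $E_j$ and $\mathcal G$, the variable $l_t$ thus has a density bounded by $1/(x_0c_j|t-\tau|)$. By \eqref{HL}, and since $\gamma<1$, the conditional expectation of $m^*(l_t)^\gamma$ is at most $C_j|t-\tau|^{-\gamma}$.

The variable $N_1(t)$ is $\mathcal G$-measurable and independent of $E_j$. So the expectation of the integral in \eqref{dom}, given $E_j$, is at most $C_j(1+EN_1(0)^p)\int_a^b|t-\tau|^{-\gamma}\dd t<\infty$. This proves \eqref{dom}.
\end{proof}

\subsection{Left-point sums}

From now on in this section, no condition is imposed on $\nu$. Let $\cF_t$ be the completed $\sigma$-field generated by the increments of $L$ in $(-\infty,t]$. Adaptedness refers to $(\cF_t)$, and $\mathbb T$ denotes either $\R$ or a half-line $[\tau,\infty)$.

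\begin{definition}
The \emph{forward integral} of a continuous process $H$ over $[s,t]$ is the limit in probability, if it exists, of $\sum_{[u,v]\in\pi}H_u(L^d_v-L^d_u)$ along deterministic partitions $\pi$ of $[s,t]$ with $|\pi|\to0$. The \emph{dyadic sums} of $H$ are
\[
\sum_{i:\ s\le i2^{-n}<t}H_{i2^{-n}}\bigl(L^d_{(i+1)2^{-n}}-L^d_{i2^{-n}}\bigr),\qquad n\in\mathbb N.
\]
Their limit for a fixed path is a pathwise integral in the sense of F\"ollmer \cite{F}.
\end{definition}

The next lemma is the main estimate. The Cauchy--Schwarz inequality would give a bound by the $L^2$-norm of $w$. We need the $L^1$-norm, because $\kappa$ is not square integrable at $0$.

\begin{lemma}\label{key}
Let $0<T\le T_0$ and $w\in L^2([0,T])$, and put $\zeta=\int_0^Tk\dd L$ and $\xi=\int_0^Tw\dd L$. For every bounded continuous $g$,
\[
|E[g(\zeta)\xi]|\le C\|g\|_\infty\sqrt{m_2/T}\int_0^T|w(s)|\dd s,
\]
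where $C$ depends only on $d$ and $\lambda$.
\end{lemma}

\begin{proof}
We may assume that $\|g\|_\infty\le1$. We may also assume that $\nu$ is finite, since the general case follows by removing small jumps and passing to the limit in $L^2(\Omega)$. The Mecke formula (\cite{LP}, Theorem 4.1) gives
\begin{equation}\label{mecke}
E[g(\zeta)\xi]=\int_0^Tw(s)\int x\,E\bigl[g(\zeta+xk(s))-g(\zeta)\bigr]\,\nu(\mathrm{d}x)\dd s .
\end{equation}
Condition on the unordered sizes $x_1,\dots,x_n$ of the jumps in $[0,T]$, and let $R^2=\sum_jx_j^2$. Up to a constant, $\zeta$ is then $\sum_jx_jk(U_j)$, with independent $U_j$ uniform on $[0,T]$.

Convolutions of log-concave densities are log-concave, and a log-concave density on $\R$ is bounded by the reciprocal of its standard deviation (\cite{LV}, Section 5). If $n\ge1$, Lemma~\ref{kernel} shows that the conditional density $\varrho$ of $\zeta$ is unimodal and bounded by $C/(k(T)R)$. A unimodal density satisfies $\int|\varrho(u+y)-\varrho(u)|\dd u\le2|y|\,\|\varrho\|_\infty$. Since $0\le k(s)\le k(T)$, we obtain
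\[
\bigl|E[g(\zeta+xk(s))-g(\zeta)]\bigr|\le CE\min\Bigl(1,\frac{|x|}R\Bigr)\le C\Bigl(E\frac{x^2}{x^2+R^2}\Bigr)^{1/2},
\]
where the minimum is $1$ if $n=0$. A second application of the Mecke formula gives
\[
T\int E\frac{x^2}{x^2+R^2}\,\nu(\mathrm{d}x)=E\sum_j\frac{x_j^2}{R^2}\le1 .
\]
By the Cauchy--Schwarz inequality in $L^2(\nu)$, the inner integral in \eqref{mecke} has modulus at most $C\sqrt{m_2/T}$.
\end{proof}

We now condition on an earlier time, as in the shifted stochastic sewing lemma of \cite{MP}. In $L^2(\Omega)$ a short direct argument is available.

\begin{proposition}\label{L2}
Let $l$ be an adapted solution of \eqref{lang} on $\mathbb T$, and let $g$ be bounded and continuous. For every deterministic partition $\pi$ of an interval $[a,b]\subset\mathbb T$ with $b-a\le1$,
\[
\Bigl\|\sum_{[u,v]\in\pi}g(l_u)(L^d_v-L^d_u)\Bigr\|_2\le C\|g\|_\infty(b-a)^{d+1/2},
\]
where $C$ depends only on $d$, $\lambda$ and $m_2$.
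\end{proposition}

\begin{proof}
Let $\|g\|_\infty\le1$. For $J=[t,t+h]\in\pi$ put $A_J=g(l_t)\Delta_JL^d$. This variable is $\cF_{t+h}$-measurable, and $\|A_J\|_2\le Ch^{d+1/2}$. We claim that
\begin{equation}\label{condexp}
\|E[A_J\mid\cF_v]\|_2\le Ch\,(t+h-v)^{d-1/2},\qquad a\le v\le t .
\end{equation}
Let $T=t-v$. If $T\le h$, the claim follows from the bound on $\|A_J\|_2$. Otherwise it suffices to prove the bound $ChT^{d-1/2}$. By the tower property it is enough to do this for $0<T\le T_0$ and arbitrary $h$.

By \eqref{ltz} and \eqref{ma}, $l_t=Y+\int_v^tk(t-s)\,L(\mathrm{d}s)$ with $Y$ measurable with respect to $\cF_v$. Also $\Delta_JL^d=\int w(t-s)\,L(\mathrm{d}s)$, where $w(r)=\int_r^{r+h}\kappa(u)\dd u$. For $r>0$ we have $0\le w(r)\le h\kappa(r)$. Split this stochastic integral at $v$ and at $t$. The part before $v$ has norm at most $ChT^{d-1/2}$, by \eqref{cf}. The part after $t$ is centered and independent of $\cF_t$, so it contributes nothing. To the middle part we apply Lemma~\ref{key}, conditionally on $\cF_v$ and with the function $g(Y+\cdot)$. Its contribution is at most $CT^{-1/2}h\int_0^T\kappa(r)\dd r\le ChT^{d-1/2}$. This proves \eqref{condexp}.

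We now prove the bound $K(b-a)^{d+1/2}$ by induction on the number of intervals, for a constant $K$ chosen below. Let $J_0\in\pi$ contain the midpoint of $[a,b]$, and let $v$ be its right endpoint. Write the sum as $S'+A_{J_0}+S''$, where $S'$ and $S''$ are the sums to the left and to the right of $J_0$. By \eqref{condexp},
\[
\|A_{J_0}\|_2+\|E[S''\mid\cF_v]\|_2\le C(b-a)^{d+1/2}+C\int_0^{b-a}r^{d-1/2}\dd r\le C_0(b-a)^{d+1/2}.
\]
The variables $S'$ and $S''-E[S''\mid\cF_v]$ are orthogonal. By induction, each has norm at most $K((b-a)/2)^{d+1/2}$. The whole sum thus has norm at most $(2^{-d}K+C_0)(b-a)^{d+1/2}$. Take $K=C_0/(1-2^{-d})$.
\end{proof}

\begin{theorem}\label{prob}
Let $L^d$ be any FLP, $l$ an adapted solution of \eqref{lang} on $\mathbb T$, and $g$ any continuous function. Then, for all $s\le t$ in $\mathbb T$, the forward integral of $g(l)$ exists and \eqref{chain} holds a.s.
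\end{theorem}

\begin{proof}
Since $l$ is continuous, we may assume that $g$ has compact support. Condition $(\mathrm C_2)$ always holds, so Theorem~\ref{RS}(i) gives the assertion for Lipschitz functions. Approximate $g$ uniformly by such functions. By Proposition~\ref{L2}, the corresponding left-point sums converge in $L^2(\Omega)$, uniformly over all partitions of $[s,t]$ with mesh at most $1$. The other terms in \eqref{chain} converge a.s.
\end{proof}

Almost sure convergence requires a rate which does not depend on the modulus of continuity of $g$. The long memory of the FLOUP provides one, since it makes the two-dimensional distributions smooth for every $\nu\ne0$.

\begin{lemma}\label{two}
There are $c,C>0$ such that, for all $\delta\in(0,1]$ and $u,v\in\R$,
\[
\bigl|E\exp\{\ii(u\cL_0+v\cL_\delta)\}\bigr|\le C\exp\bigl\{-c\,(\delta(|u|+|v|))^{1/4}\bigr\}.
\]
\end{lemma}

\begin{proof}
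Let $A=|u+v|$, $B=\delta|v|$ and $R=A+B\ge\delta(|u|+|v|)/2$. We may assume that $R$ is large. Put $\theta(s)=uk(s)+vk(s+\delta)$, so that
\[
\theta'(s)=(u+v)k'(s)+v\bigl(k'(s+\delta)-k'(s)\bigr).
\]
By Lemma~\ref{kernel}, there is $K\ge1$ such that, for large $S$ and $s\in[S,2S]$, the moduli of these two terms are within a factor $K$ of $AS^{d-2}$ and $BS^{d-3}$, respectively. For at least one of the choices $S=R^{1/4}$ and $S=5K^4R^{1/4}$, one of these two numbers is at least $2K^2$ times the other. Fix this $S$ and call the larger number $Q$. Then
\[
Q/(2K)\le|\theta'|\le2KQ\quad\text{on }[S,2S],\qquad Q\ge RS^{d-3}/2\ge cR^{1/4}.
\]
Choose $x_0>0$ with $\nu(|x|\ge x_0)>0$. For $|x|\ge x_0$, the substitution $y=\theta(s)$ gives
\[
\int_S^{2S}\bigl(1-\cos(x\theta(s))\bigr)\dd s\ge\frac1{2KQ}\Bigl(\frac{SQ}{2K}-\frac2{x_0}\Bigr)\ge cR^{1/4}.
\]
Integrate with respect to $\nu$ and use \eqref{cf}.
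\end{proof}

\begin{theorem}\label{as}
Let $L^d$ be any FLP and $g$ any continuous function. Almost surely, the dyadic sums of $g(\cL)$ converge locally uniformly in $s\le t$, and their limit satisfies \eqref{chain} with $l=\cL$.
\end{theorem}

\begin{proof}
By stationarity and localization, it suffices to work on $[0,1]$ with $g$ of compact support. Constants may depend on $g$. Put $h=2^{-n}$, $t_i=ih$ and $D_i=L^d_{t_{i+1}}-L^d_{t_i}$. Let $g_n$ be the convolution of $g$ with the centered normal density of standard deviation $h^d$, let $G_n$ be a primitive of $g_n$, and put $r=g-g_n$. Then
\[
\|g_n-g\|_\infty\to0,\qquad\|g_n'\|_\infty\le Ch^{-d},\qquad\|r\|_\infty\le C,\qquad|\hat r(u)|\le Ch^d|u| .
\]

We first treat $g_n$. By Taylor's formula and \eqref{lang}, for all $j\le2^n$,
\[
\Bigl|\sum_{i<j}g_n(\cL_{t_i})\Bigl(D_i-\lambda\int_{t_i}^{t_{i+1}}\cL_u\dd u\Bigr)-G_n(\cL_{t_j})+G_n(\cL_0)\Bigr|\le Ch^{-d}\sum_{i<2^n}(\cL_{t_{i+1}}-\cL_{t_i})^2 .
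\]
The right-hand side has expectation at most $Ch^d$, so it tends to zero a.s. Thus the dyadic sums formed with $g_n$ converge a.s.\ and uniformly to the limit required by \eqref{chain}.

For an interval $J$ with endpoints on the grid, let $S_n(J)$ be the sum of $r(\cL_{t_i})D_i$ over all $[t_i,t_{i+1}]\subset J$. It remains to show that $\max_j|S_n([0,t_j])|\to0$ a.s. We claim that
\begin{equation}\label{rate}
ES_n(J)^2\le C\min\bigl(|J|^{1+2d},\,h^{d^2/3}\bigr).
\end{equation}
The first bound is Proposition~\ref{L2}. For the second, divide $[0,1]$ into blocks of length $\delta=2^{-\lfloor nd/6\rfloor}$ and expand the square. By the first bound, pairs of equal or adjacent blocks contribute at most $C\delta^{2d}$ in total.

For the remaining pairs of indices $i<j$ we have $t_j-t_{i+1}\ge\delta$. Write $D_i=\int w_i\dd L$ with $w_i(s)=\int_{t_i}^{t_{i+1}}\kappa(y-s)\dd y\ge0$. Put $\theta(s)=uk(t_i-s)+vk(t_j-s)$ and
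\[
\chi(u,v)=E\e^{\ii(u\cL_{t_i}+v\cL_{t_j})},\qquad\Phi(u,v)=E\bigl[\e^{\ii(u\cL_{t_i}+v\cL_{t_j})}D_iD_j\bigr].
\]
Differentiating \eqref{cf} in the directions $w_i$ and $w_j$ gives
\[
\Phi=-\chi\cdot\Bigl(\int\Psi'(\theta)w_i\dd s\int\Psi'(\theta)w_j\dd s+\int\Psi''(\theta)w_iw_j\dd s\Bigr).
\]
Here $|\Psi'(y)|\le m_2|y|$ and $|\Psi''|\le m_2$. Since $k\in L^2\cap L^\infty$ and $\kappa\in L^1+L^2$, the integrals $\int|\theta|w_i\dd s$ and $\int|\theta|w_j\dd s$ are at most $Ch(|u|+|v|)$. Since $\int\kappa(y-s)\kappa(y'-s)\dd s=C|y-y'|^{2d-1}$, we have $\int w_iw_j\dd s\le Ch^2/\delta$. Together with Lemma~\ref{two}, this gives
\[
|\Phi(u,v)|\le Ch^2(u^2+v^2+\delta^{-1})\exp\bigl\{-c\,(\delta(|u|+|v|))^{1/4}\bigr\}.
\]
As $\Phi$ and $r$ are integrable, Fourier inversion yields
\[
\bigl|E[r(\cL_{t_i})r(\cL_{t_j})D_iD_j]\bigr|\le\iint|\hat r(u)\hat r(v)\Phi(u,v)|\dd u\dd v\le Ch^{2+2d}\delta^{-6}.
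\]
There are at most $h^{-2}$ such pairs. Hence $ES_n(J)^2\le C(\delta^{2d}+h^{2d}\delta^{-6})\le Ch^{d^2/3}$, which proves \eqref{rate}.

A weighted geometric mean of the two bounds in \eqref{rate} gives $ES_n(J)^2\le Ch^{2\eta}|J|^{1+d}$ for some $\eta>0$. Each $[0,t_j]$ is a union of dyadic intervals with at most one of each length. Therefore
\[
\Bigl\|\max_j|S_n([0,t_j])|\Bigr\|_2\le\sum_{q=0}^n\Bigl(\sum_{J\text{ dyadic},\ |J|=2^{-q}}ES_n(J)^2\Bigr)^{1/2}\le Ch^\eta\sum_{q\ge0}2^{-qd/2}.
\]
This is summable in $n$, and the proof is complete.
\end{proof}

\section{Solutions of fractional SDEs for proper triples}\label{s4}

We recall the structural condition of \cite{BK} and \cite{FK}, Definition 4.1. The sign in (P3) is the one forced by (P2) for $\sigma\ge0$, as used in \cite{FK}, Example 5.1.

\begin{definition}
Let $Z(\sigma)$ denote the set of zeros of $\sigma$. A triple $(I,\mu,\sigma)$ is \emph{proper} if the following hold.
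\begin{enumerate}
\item[(P1)] $I$ is an open interval and $\mu,\sigma$ are continuous on $I$.
\item[(P2)] There is a strictly decreasing, locally absolutely continuous bijection $\psi\colon I\to\R$ with $\psi=\mu/\sigma$ on $I\setminus Z(\sigma)$.
\item[(P3)] For some $\lambda>0$ we have $\sigma\psi'=-\lambda$ a.e.
\end{enumerate}
The function $f(y)=\psi^{-1}(-\lambda y)$ is the \emph{state space transform} (SST).
\end{definition}

By (P3), $Z(\sigma)$ is a null set, so $\mu=\sigma\psi$ on all of $I$. Moreover, $F=f^{-1}=-\psi/\lambda$ satisfies $\sigma F'=1$ a.e. A change of variables gives $\int_{F(x)}^{F(x')}\sigma(f(y))\dd y=x'-x$. Hence
\begin{equation}\label{sst}
f\in C^1(\R),\qquad f'=\sigma\circ f,\qquad\mu(f(y))=-\lambda yf'(y).
\end{equation}
For $\tau\in\R$ and $x\in I$ we write $X^{\tau,x}=f(l^{\tau,F(x)})$.

\begin{definition}
A \emph{pathwise solution} of \eqref{sde} on a time interval is a continuous $I$-valued path $X$ such that
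\[
X_t-X_s=\int_s^t\mu(X_u)\dd u+\int_s^t\sigma(X_u)\dd L^d_u,\qquad s\le t,
\]
where the last integral exists in the Riemann--Stieltjes sense. A process is a pathwise solution if almost all its paths are.
\end{definition}

In \cite{FK}, solutions are also required to have bounded $p$-variation, for a $p<2$ for which $L^d$ has. The solutions constructed below have this property, because $f\in C^1(\R)$. Uniqueness does not need it.

\begin{theorem}\label{uniq}
Let $L^d$ be any FLP and $(I,\mu,\sigma)$ any proper triple with $Z(\sigma)=\varnothing$. Every pathwise solution $X$ on an interval containing $\tau$ equals $X^{\tau,X_\tau}$. Every stationary pathwise solution equals $f(\cL)$ a.s.
\end{theorem}

\begin{proof}
Here $F\in C^1(I)$ and $F'=1/\sigma$. Let $\pi$ be a partition of $[s,t]$. By the mean value theorem and the continuity of $X$, each $J\in\pi$ contains a point $u_J$ with $\Delta_JF(X)=\Delta_JX/\sigma(X_{u_J})$. We use these points as intermediate points and write
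\[
\Delta_JX=\mu(X_{u_J})|J|+\sigma(X_{u_J})\Delta_JL^d+e_J .
\]
By Lemma~\ref{A2}, $\sum_J|e_J|\to0$ as $|\pi|\to0$. The function $\sigma(X)$ is bounded away from zero on $[s,t]$. Dividing by $\sigma(X_{u_J})$, summing and passing to the limit, we get
\[
F(X_t)-F(X_s)=-\lambda\int_s^tF(X_u)\dd u+L^d_t-L^d_s .
\]
So $F(X)$ solves \eqref{lang}, which is the first assertion. In particular, a solution on $\R$ satisfies $F(X_t)-\cL_t=\e^{-\lambda t}(F(X_0)-\cL_0)$. If $X$ is stationary, the left-hand side is tight as $t\to-\infty$. This forces $F(X_0)=\cL_0$ a.s.
\end{proof}

We come to the existence theorem. Its case $\gamma=1$, in which $(\mathrm C_2)$ is automatic, contains \cite{FK}, Theorem 4.4.

\begin{theorem}\label{exist}
Let $L^d$ be an FLP and $\gamma\in[0,1]$. The following are equivalent, where for $\gamma=0$ the regularity assumptions in \textup{(a)} and \textup{(b)} are omitted.
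\begin{enumerate}
\item[(a)] For every proper triple with locally $\gamma$-H\"older $f'$, almost surely, all the paths $X^{\tau,x}$, $\tau\in\R$, $x\in I$, are pathwise solutions of \eqref{sde}.
\item[(b)] For every proper triple with $\sigma$ of locally bounded $1/\gamma$-variation, $f(\cL)$ is a stationary pathwise solution, and $X^{\tau,x}$ is a pathwise solution for each fixed $\tau$ and $x$.
\item[(c)] Condition $(\mathrm C_{1+\gamma})$ holds.
\end{enumerate}
If \textup{(c)} fails, then for every $\lambda>0$ there is a proper triple $(\R,\mu,\sigma)$ with $1\le\sigma\le3$, and with $\sigma$ and $f'$ both $\gamma$-H\"older, for which a.s.\ \eqref{sde} has no pathwise solution on any non-degenerate time interval.
\end{theorem}

\begin{proof}
Assume (c). By \eqref{sst}, the path $f(l)$ is a pathwise solution precisely when \eqref{chain} holds for $G=f$ in the Riemann--Stieltjes sense. If $\gamma=0$, then $l$ has bounded variation by Theorem~\ref{pvar}, and \eqref{crit} holds for every continuous $g$. If $\gamma>0$, we apply Theorem~\ref{RS}. For (b), note that $f'=\sigma\circ f$ inherits locally bounded $1/\gamma$-variation from $\sigma$, since $f$ is monotone. Thus (c) implies (a) and (b).

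It remains to prove the last assertion, which shows that (a) and (b) fail when (c) does. Let $g$ be a function as in Lemma~\ref{A3}, with sequences $(a_j)$ and $(n_j)$ chosen below. Define
\[
f(y)=\int_0^yg(u)\dd u,\qquad\sigma=g\circ f^{-1},\qquad\mu=-\lambda\sigma f^{-1}.
\]
Then $(\R,\mu,\sigma)$ is proper with SST $f$, and $1\le\sigma\le3$. Suppose that, for a given path of $L^d$, there is a pathwise solution $X$ on a non-degenerate interval. We may take this to be a dyadic interval $Q$. By the proof of Theorem~\ref{uniq}, $l=f^{-1}(X)$ solves \eqref{lang} on $Q$. Since $\sigma(X)=g(l)$ is Riemann--Stieltjes integrable, \eqref{crit} holds on $Q$. We show that this is impossible outside a null set.

Let $\gamma>0$. As (c) fails, $\gamma<1$. Take $n_j=qj$ and $a_j=2^{-\gamma qj}$, where the integer $q$ satisfies $2^{\gamma q}\ge2$ and $2^{(1-\gamma)q}\ge5$. Then $g$ is a Weierstrass function and is $\gamma$-H\"older. So is $\sigma$, because $f^{-1}$ is Lipschitz. By Lemma~\ref{A3}, $\osc(g,J)\ge2^{-\gamma q}|J|^\gamma$ for every interval with $|J|<1$. Hence \eqref{crit} implies that $l$ has vanishing $(1+\gamma)$-variation on $Q$. Since $l-L^d$ is continuously differentiable, the same holds for $L^d$. By Theorem~\ref{pvar}(ii), a.s.\ this happens for no $Q$.

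Let $\gamma=0$. By Theorem~\ref{pvar}(i), $L^d$ a.s.\ has infinite variation on every non-degenerate interval. The variation of a continuous function is the increasing limit of its dyadic variation sums. We can thus choose integers $n_j\ge j$ with $n_{j+1}\ge n_j+4$ such that the following event has probability at least $1-2^{-j}$: on every dyadic interval of length $2^{-j}$ in $[-j,j]$, the variation sum of $L^d$ along the grid $2^{-n_j}\mathbb Z$ is at least $4^j$. Almost surely, these events occur for all large $j$.

Take $a_j=2^{-j}$, and let $\pi_j$ be the partition of $Q$ by the grid $2^{-n_j}\mathbb Z$. The intervals with $|\Delta_Jl|<2^{-n_j}$ contribute at most $|Q|$ to $\sum_{J\in\pi_j}|\Delta_Jl|$. On all other intervals, $\osc(g\circ l,J)\ge2^{-j}$ by Lemma~\ref{A3}. Therefore
\[
\sum_{J\in\pi_j}\osc(g\circ l,J)|\Delta_Jl|\ge2^{-j}\Bigl(4^j-\lambda\int_Q|l_u|\dd u-|Q|\Bigr)\to\infty,
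\]
which contradicts \eqref{crit}.
\end{proof}

In particular, Riemann--Stieltjes solutions exist for all proper triples only if $L^d$ has bounded variation. The forward integral removes this restriction. We state the equation in a form which is invariant under $C^1$ changes of the state variable, in the way SDEs on manifolds are defined by test functions.

\begin{definition}\label{fsol}
A \emph{forward solution} of \eqref{sde} on $\mathbb T$ is a continuous adapted $I$-valued process $X$ such that, for all $\varphi\in C^1(I)$ and $s\le t$ in $\mathbb T$,
\begin{equation}\label{test}
\varphi(X_t)-\varphi(X_s)=\int_s^t(\varphi'\mu)(X_u)\dd u+\int_s^t(\varphi'\sigma)(X_u)\dd L^d_u\qquad\text{a.s.},
\end{equation}
where the last integral exists as a forward integral. The choice $\varphi(x)=x$ gives \eqref{sde} itself.
\end{definition}

\begin{theorem}\label{forward}
Let $L^d$ be any FLP and $(I,\mu,\sigma)$ any proper triple.
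\begin{enumerate}
\item[(i)] For every $\tau$ and every $\cF_\tau$-measurable $I$-valued $W$, the process $X^{\tau,W}$ is a forward solution on $[\tau,\infty)$. If $Z(\sigma)=\varnothing$, it is the only one with $X_\tau=W$.
\item[(ii)] The process $X=f(\cL)$ is a stationary forward solution on $\R$. It is the only one if and only if $Z(\sigma)=\varnothing$.
\item[(iii)] Almost surely, $X=f(\cL)$ satisfies, locally uniformly in $s\le t$,
\[
X_t-X_s=\int_s^t\mu(X_u)\dd u+\lim_{n\to\infty}\sum_{s\le i2^{-n}<t}\sigma(X_{i2^{-n}})\bigl(L^d_{(i+1)2^{-n}}-L^d_{i2^{-n}}\bigr).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Let $G=\varphi\circ f$. By \eqref{sst}, $g=G'=(\varphi'\sigma)\circ f$ is continuous and $(\varphi'\mu)(f(y))=-\lambda yg(y)$. For $X=f(l)$, equation \eqref{test} is therefore \eqref{chain}. Theorem~\ref{prob} gives existence in (i) and (ii), and Theorem~\ref{as} gives (iii).

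If $Z(\sigma)=\varnothing$, we may take $\varphi=F$ in \eqref{test}. Then $F(X)$ solves \eqref{lang}, and uniqueness follows as in Theorem~\ref{uniq}. If $x\in Z(\sigma)$, then $\mu(x)=0$. So the constant $x$ is a second stationary solution.
\end{proof}

We point out two limits of these results. In Theorem~\ref{exist}(b) the exceptional null set may depend on the starting point, whereas in (a) it does not. The uniqueness in Theorem~\ref{forward} uses \eqref{test} for $\varphi=F$. We do not decide whether it persists when \eqref{test} is required only for $\varphi(x)=x$.

\section{Examples}\label{s5}

\subsection{Driving processes}

\begin{example}
Let $\nu(\mathrm{d}x)=\e^{-|x|}|x|^{-1-\alpha}\dd x$ with $\alpha\in(0,2)$. For $p\in[1,2]$, both $(\mathrm B_p)$ and $(\mathrm C_p)$ are equivalent to $p>\alpha/(1+\alpha d)$. For instance, let $d=\frac14$ and $\alpha=\frac85$, so that this threshold is $\frac87$. Then \eqref{sde} has a stationary pathwise solution for every proper triple whose volatility has locally bounded $q$-variation for some $q<7$. For $q=7$ there is a proper triple without any pathwise solution.
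\end{example}

\begin{example}
All three types of behaviour occur at the critical exponent. For $b>0$ put $V_n=(\log n)^{-b}$, and let $\nu$ have an atom of mass $4^n(V_n-V_{n+1})$ at $2^{-n}$ for each $n\ge2$. Then $V(2^{-n})=V_n$ for $n\ge2$. By Theorem~\ref{pvar}, the $p_*$-variation of $L^d$ is unbounded for $b<1$, bounded but not vanishing for $b=1$, and vanishing for $b>1$. The assertions of Theorem~\ref{exist} with $\gamma=(1-2d)/(1+2d)$ hold exactly when $b>1$.
\end{example}

\subsection{Coefficients}

\begin{example}
Let $\rho\in(0,1)$, $a\in\R$, $b<0$ and $\sigma_0>0$, and consider
\[
\mathrm{d}X_t=(a|X_t|^\rho+bX_t)\dd t+\sigma_0|X_t|^\rho\dd L^d_t .
\]
The triple is proper with $I=\R$, $\lambda=(1-\rho)|b|$ and
\[
f(y)=\operatorname{sign}\Bigl((1-\rho)\sigma_0y-\frac ab\Bigr)\Bigl|(1-\rho)\sigma_0y-\frac ab\Bigr|^{1/(1-\rho)}.
\]
The results of \cite{FK} require $\rho\ge\frac12$; see Example 5.1 there. The volatility has locally bounded variation, so Theorem~\ref{exist}(b) applies with $\gamma=1$. For every $\rho\in(0,1)$ and every FLP, the stationary process $f(\cL)$ and each $X^{\tau,x}$ are thus Riemann--Stieltjes solutions. Moreover, $f'$ is locally H\"older of order $\min(1,\rho/(1-\rho))$. If $\rho>\frac12-d$, part (a) therefore gives a single null set for all starting points.
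\end{example}

\begin{example}
Let $\sigma>0$ be any continuous function on $I$ such that $1/\sigma$ is not integrable at either end of $I$. Choose $x_0\in I$ and put $\mu(x)=-\lambda\sigma(x)\int_{x_0}^x\sigma(y)^{-1}\dd y$. This triple is proper. For every FLP, Theorem~\ref{forward} gives a unique stationary forward solution, which is positive if $I=(0,\infty)$. This includes the triples constructed in Theorem~\ref{exist}, for which no Riemann--Stieltjes solution exists.
\end{example}

\appendix
\section*{Appendix: Riemann--Stieltjes sums}
\setcounter{theorem}{0}
\renewcommand{\thetheorem}{A.\arabic{theorem}}

The Riemann--Stieltjes integral $\int_a^bH\dd w$ is the limit, as $|\pi|\to0$, of $\sum_{J\in\pi}H_{u_J}\Delta_Jw$, uniformly in the intermediate points $u_J\in J$. If it exists on $[a,b]$, then it exists on all subintervals.

\begin{lemma}\label{A1}
Let $l\colon[a,b]\to\R$ and $g\colon\R\to\R$ be continuous, and let $G'=g$. Then $\int_a^bg(l)\dd l$ exists if and only if \eqref{crit} holds. In this case it equals $G(l_b)-G(l_a)$.
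\end{lemma}

\begin{proof}
Fix $\pi$. As the intermediate points vary, the Riemann--Stieltjes sums fill an interval whose length is the sum in \eqref{crit}. By the mean value and intermediate value theorems, this interval contains $G(l_b)-G(l_a)$.
\end{proof}

The next result is the classical Saks--Henstock lemma.

\begin{lemma}\label{A2}
If $\int_a^bH\dd w$ exists, then $\sum_{J\in\pi}|\int_JH\dd w-H_{u_J}\Delta_Jw|\to0$ as $|\pi|\to0$, uniformly in the intermediate points.
\end{lemma}

\begin{proof}
Suppose that all sums of mesh at most $\delta$ are within $\varepsilon$ of the integral, and let $|\pi|\le\delta$. Keep the intervals on which the difference is positive, and refine the others indefinitely. In the limit we find that the positive differences add up to at most $\varepsilon$. The negative ones are treated in the same way.
\end{proof}

The last lemma is Weierstrass's argument for lacunary series.

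\begin{lemma}\label{A3}
Let $n_1<n_2<\cdots$ be positive integers. Let $a_j>0$ satisfy $\sum_ja_j\le1$ and $a_{j+1}2^{n_{j+1}}\ge5a_j2^{n_j}$. Then
\[
g(y)=2+\sum_{j\ge1}a_j\cos(2\pi2^{n_j}y)
\]
is continuous with values in $[1,3]$, and $\osc(g,J)\ge a_j$ for every compact interval $J$ with $|J|\ge2^{-n_j}$.
\end{lemma}

\begin{proof}
The interval $J$ contains two consecutive multiples of $2^{-n_j-1}$. Between them, the $j$th term changes by $2a_j$ in modulus, and the later terms do not change. The earlier terms change by at most $\pi\sum_{i<j}a_i2^{n_i-n_j}\le\pi a_j/4<a_j$ in total.
\end{proof}

\end{document}
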